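\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frf}{{\mathfrak f}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cl}{Cl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
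\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The index of irregularity of Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Elliptic curves, complex multiplication, Hurwitz numbers, irregular primes, Hecke $L$-values}

\begin{abstract}
Hurwitz numbers play the role of Bernoulli numbers for elliptic curves
with complex multiplication. Over an imaginary quadratic field of class
number one, we prove that a split prime~$p$ divides asymptotically at
most one quarter of the Hurwitz numbers of weight less than~$p$. This
is half of the proportion in Carlitz's classical bound for Bernoulli
numbers. An inert prime divides asymptotically at most one half of
those of weight less than~$p^2$.

We deduce that, for a CM elliptic curve with Hecke character~$\psi$ and
every split prime $p=\frp\overline{\frp}$, the algebraic part of
$L(\overline{\psi}^k,k)$ is a $\frp$-adic unit for at least
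$(3/4-o(1))p$ of the weights $k<p$. We also deduce that asymptotically
at least three quarters of the eigenspaces of the $p$-class group of
the ray class field modulo~$\frp$ vanish.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field of class number one,
$\calO$ its ring of integers and $w=\#\calO^*$. Fix an elliptic curve
\[
  E:\ y^2=x^3+Ax+B,\qquad A,B\in\Z,
\]
with complex multiplication (CM) by~$\calO$, and let $L=\Omega\calO$ be
the lattice for which $E$ is parametrized by $x=\wp(z)$, $y=\wp'(z)/2$.

Let $\frf$ be a non-zero ideal of~$\calO$ and
$\eps:(\calO/\frf)^*\to\calO^*$ a primitive character, extended by zero.
The case $\frf=(1)$, $\eps=1$ is allowed. For $k\ge3$, the
\emph{Hurwitz number} of weight~$k$ is
\[
  G_k(\eps)=\sum_{0\ne\alpha\in\calO}\frac{\eps(\alpha)}{(\alpha\Omega)^k}.
\]
We call $k$ \emph{admissible} if $\eps(u)=u^k$ for all $u\in\calO^*$.
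The admissible integers form one residue class modulo~$w$, and
$G_k(\eps)=0$ for the other~$k$. We have $G_k(\eps)^w\in K$ (see
Section~\ref{SS:formal}), so it makes sense to say that a prime~$\frp$
of~$K$ \emph{divides}~$G_k(\eps)$, meaning that the valuation is
positive.

For example, take $K=\Q(i)$, $E:y^2=x^3-x$ and $\eps=1$. Then
$G_{4r}(1)=2^{4r}H_r/(4r)!$, where $H_1=1/10$, $H_2=3/10$,
$H_3=567/130,\dots$ are the numbers introduced by
Hurwitz~\cite{Hurwitz}.

Kummer's criterion relates the class group of~$\Q(\mu_p)$ to the
divisibility by~$p$ of the Bernoulli numbers $B_2,B_4,\dots,B_{p-3}$.
Coates--Wiles~\cite{CWKummer} and Robert~\cite{Robert} found the
analogous criteria for the ray class field of~$K$ modulo a prime~$\frp$
of norm~$q$; see also Yager~\cite{Yager}. In them, the Bernoulli numbers
are replaced by the Hurwitz numbers of weight less than~$q-1$.
Accordingly, we define the \emph{index of irregularity}
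\[
  i_\eps(\frp)=\#\{\,k\text{ admissible}:\ 3\le k\le q-2,\
  \frp\text{ divides }G_k(\eps)\,\}.
\]
Trivially $i_\eps(\frp)\le(q-1)/w$.

For Bernoulli numbers, it has been known since the work of
Carlitz~\cite{Carlitz} that asymptotically at most half of
$B_2,\dots,B_{p-3}$ are divisible by~$p$. One is led to ask whether,
for every large prime, a positive proportion of the Hurwitz numbers
also escape divisibility. We know of no earlier result of this kind.
Our main theorem answers the question, and at split primes the
proportion is better than the cyclotomic one.

\begin{theorem}\label{T:main}
Let $\frp$ be a prime of~$K$ of norm $q\ge5$, lying over the rational
prime~$p$.
\begin{enumerate}
\item If $p$ splits in~$K$, so that $q=p$, then
\[
  i_\eps(\frp)\le\left(\frac14+O\!\left(\frac{\log\log q}{\log q}\right)\right)\frac{q-1}{w}.
\]
\item If $p$ is inert in~$K$, so that $q=p^2$, then the same bound
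holds with $1/2$ in place of~$1/4$.
\end{enumerate}
The implied constants depend only on $E$ and~$\frf$.
\end{theorem}

The theorem is unconditional and there is no exceptional set of primes.
For instance, a prime $p\equiv1\pmod4$ divides at most $(1/16+o(1))p$
of Hurwitz's numbers $H_r$ with $4r<p-1$. In terms of Hecke
$L$-functions we obtain the following.

\begin{corollary}\label{C:Lvalues}
Let $E'/K$ be an elliptic curve with CM by~$\calO$, with Hecke
character~$\psi$ and period lattice~$\Omega'\calO$. Let
$p=\frp\overline{\frp}$ be a split prime. Then, as $p\to\infty$, the
number
\[
  \Omega'^{-k}L(\overline{\psi}^k,k)
\]
is a $\frp$-adic unit for at least $(3/4-o(1))p$ of the integers~$k$
with $1\le k\le p-1$. Here $L$ denotes the primitive $L$-function.
\end{corollary}

Combining Theorem~\ref{T:main} with a theorem of Rubin gives a
statement about class groups.

\begin{corollary}\label{C:class}
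Let $p=\frp\overline{\frp}$ be a split prime and $F$ the ray class
field of~$K$ modulo~$\frp$. Then, as $p\to\infty$, at least
$(3/4-o(1))[F:K]$ of the $[F:K]$ eigenspaces of $\Gal(F/K)$ on
$\Cl(F)\otimes\Z_p$ are zero.
\end{corollary}

For comparison, the usual upper bound for the class number of~$F$ in
terms of its discriminant is $p^{(1/2+o(1))[F:K]}$, which gives
Corollary~\ref{C:class} only with $1/2$ in place of~$3/4$.

The proof of Theorem~\ref{T:main} has three parts.
\begin{itemize}
\item[(i)] We replace $G_k(\eps)$ by a congruent object: a sum
$S(\chi_k)$ of division values of the Eisenstein series of weight one,
twisted by a character of conductor~$\frf\frp$. On average these sums
have size about~$\sqrt q$.
\item[(ii)] For split~$p$, we use a functional equation to show that an
irregular weight makes $S(\chi_k)$ divisible both by a prime
above~$\frp$ and by a prime above~$\overline{\frp}$. Each irregular
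weight then contributes~$p^2$ to a norm. This is the source of the
constant~$1/4$.
\item[(iii)] We show that almost all the sums are non-zero, and apply
the product formula to the product of the non-zero ones.
\end{itemize}
The sums are introduced in Section~\ref{S:sums} and their valuations
are computed in Section~\ref{S:cong}. Section~\ref{S:nonvanishing}
contains the non-vanishing result. Theorem~\ref{T:main} and its
corollaries are proved in Section~\ref{S:index}.

\subsection{Earlier work}
The idea of comparing the $p$-adic and archimedean sizes of a product
of character sums comes from the cyclotomic case, where the product is
the relative class number of~$\Q(\mu_p)$; see Carlitz~\cite{Carlitz}
and Ullom~\cite{Ullom}. Related estimates of proportions, for twists of
a newform by Dirichlet characters modulo~$p$, appear in the recent
preprint~\cite{Newforms}.

The congruence in~(i) is of the type used by Coates--Wiles
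\cite{CWKummer,CWBSD} and Robert~\cite{Robert}. The functional equation
in~(ii) is due to Kronecker; see~\cite{Weil}. In~(iii) we follow
Rohrlich's method of averaging over Galois conjugates~\cite{Rohrlich},
combined with a mollifier as in Chinta's work on twists of prime
conductor~\cite{Chinta}. We give direct proofs of the versions we need.

Gillard~\cite{Gillard} and Schneps~\cite{Schneps} proved that each
branch of the $\frp$-adic $L$-function interpolating the Hurwitz
numbers has $\mu$-invariant zero. This does not decide whether a branch
is a unit, which is what the index of irregularity measures. There are
also non-vanishing results modulo a fixed prime~$p$ for twists of
$\ell$-power conductor with $\ell\ne p$; see for
example~\cite{Tanaka}. In our setting the prime grows together with
the conductor.

We do not reach the expected order of magnitude. If the Hurwitz numbers
behave like random residues modulo a split prime, then $i_\eps(\frp)$
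is much smaller than any positive power of~$p$. We do not prove even
that $i_\eps(\frp)=o(p)$.

\subsection{Notation}
Let $D$ be the discriminant of~$K$, put $\delta=i\sqrt{|D|}$, and let
$G_K=\Gal(\Qbar/K)$, where $\Qbar\subset\C$. We identify $E(\C)$
with~$\C/L$. Since $A$ and~$B$ are real, $\overline{L}=L$, and so
$\overline{\Omega}=u_0\Omega$ for some $u_0\in\calO^*$.

It is enough to prove our results for large~$p$. We assume throughout
that $p$ is large, and in particular prime to $6D\Nm\frf$ and to the
discriminant of~$E$. Implied constants may depend on $E$ and~$\frf$,
and on $\kappa>0$ when it appears.

Fix a valuation $v$ of~$\Qbar$ above~$\frp$, normalised by $v(p)=1$.
Let $\omega:(\calO/\frp)^*\to\mu_{q-1}\subset\Qbar$ be the character
with $v(\omega(c)-c)>0$ for all~$c$. Note that $w\mid q-1$ and
$\omega(u)=u$ for $u\in\calO^*$. We write $\frf=(\varphi)$ and
$\frm=\frf\frp=(m)$, and put
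\[
  n=\frac{q-1}{w}.
\]

\section{Eisenstein sums of weight one}\label{S:sums}

In this section we define the sums that will stand in for the Hurwitz
numbers, and establish their algebraic and archimedean properties.

\subsection{The function $E_1$}
Let $\zeta$ and $\sigma$ be the Weierstrass functions of~$L$, and let
$\eta:\C\to\C$ be the $\R$-linear map with
$\zeta(z+\lambda)=\zeta(z)+\eta(\lambda)$ for $\lambda\in L$. By
Legendre's relation there is $s\in\C$ such that
\begin{equation}\label{E:legendre}
  \eta(z)=sz+\frac{2\pi}{|\Omega|^2\sqrt{|D|}}\,\overline{z}.
\end{equation}
The function $E_1(z)=\zeta(z)-\eta(z)$ is $L$-periodic and satisfies
\[
  E_1(uz)=u^{-1}E_1(z)\quad(u\in\calO^*),\qquad
  E_1(\overline z)=\overline{E_1(z)},\qquad
  E_1(z)=\frac1z+O(|z|)\quad(z\to0).
\]
The next two lemmas are classical; compare \cite{Damerell}
and~\cite[II.3]{deShalit}.

\begin{lemma}\label{L:algebraic}
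Let $P\in E(\Qbar)$ have order $N\ge2$. Then $N^2E_1(P)$ is an
algebraic integer, and $E_1(P)^\rho=E_1(P^\rho)$ for all $\rho\in G_K$.
\end{lemma}

\begin{proof}
For $1\le j\le N-2$, let $s_j$ be the slope of the line through $P$
and~$jP$ (the tangent when $j=1$). The addition formula for~$\zeta$
gives $s_j=E_1((j+1)P)-E_1(jP)-E_1(P)$. Summing over~$j$, we obtain
\[
  NE_1(P)=-\sum_{j=1}^{N-2}s_j,
\]
which proves algebraicity and Galois equivariance. Moreover,
$s_j^2=x(P)+x(jP)+x((j+1)P)$. Each of these $x$-coordinates is a root
of the square of the $N$th division polynomial, which lies in~$\Z[x]$
and has leading coefficient~$N^2$. Hence $Ns_j$ is an algebraic
integer.
\end{proof}

\begin{lemma}\label{L:Ra}
For $0\ne a\in\calO$, put $R_a(z)=E_1(az)-\overline{a}E_1(z)$. Then
\[
  R_a=\frac{y}{a}\sum_{0\ne P\in E[a]}\frac1{x-x(P)}.
\]
\end{lemma}

\begin{proof}
The terms in $\overline z$ cancel, so $R_a$ is an odd elliptic
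function. Its poles are simple, with residue $1/a$ at each non-zero
point of~$E[a]$ and residue $(1-\Nm a)/a$ at~$0$. The right hand side
is $1/(2a)$ times the logarithmic derivative of $\prod_P(x-x(P))$ with
respect to~$z$. It is therefore odd, with the same poles and residues.
The difference is an odd constant, hence zero.
\end{proof}

\subsection{Twisted sums}
For $c\in\calO/\frm$, put $f(c)=E_1(c\Omega/m)$ if $c\ne0$, and
$f(0)=0$. For a character $\chi$ of $(\calO/\frm)^*$, define
\[
  S(\chi)=\sum_{c\in(\calO/\frm)^*}\chi(c)f(c).
\]
We will use the characters
\[
  \chi_k=\eps\,\omega^{1-k},\qquad k\text{ admissible}.
\]
They depend only on $k$ modulo~$q-1$ and form a set~$\calX$ of
size~$n$. Equivalently, $\calX$ consists of the characters~$\chi$ whose
component modulo~$\frf$ is~$\eps$ and which satisfy $\chi(u)=u$ for
$u\in\calO^*$. This description shows that $\calX$ is stable under the
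action of~$G_K$ on character values.

\begin{lemma}\label{L:basic} \hfill
\begin{enumerate}
\item For $\chi\in\calX$, the number $(p\Nm\frf)^2S(\chi)$ is an
algebraic integer.
\item For $\chi\in\calX$ and $\rho\in G_K$, we have
$S(\chi)^\rho\in\mu_{q-1}\cdot S(\chi^\rho)$.
\item We have $\sum_{\chi\in\calX}|S(\chi)|^2\ll q^2\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{L:algebraic}, since $p\Nm\frf$
kills~$E[\frm]$.

For (2), note that $\rho$ acts on $E[\frm]$ as multiplication by some
$b\in(\calO/\frm)^*$. By Lemma~\ref{L:algebraic}, $f(c)^\rho=f(bc)$,
and so $S(\chi)^\rho=\chi^\rho(b)^{-1}S(\chi^\rho)$.

For (3), let $\beta\in\calO$ be a representative of least absolute
value of the class $c\ne0$. Then $|\beta|\ll\sqrt q$ and
\begin{equation}\label{E:approx}
  f(c)=\frac{m}{\Omega\beta}+O(1).
\end{equation}
Hence $\sum_c|f(c)|^2\ll q\log q$, and we conclude by Parseval's
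identity on~$(\calO/\frm)^*$.
\end{proof}

\subsection{The functional equation}
Put $\ee(c)=\exp\bigl(2\pi i\Tr_{K/\Q}(c/(m\delta))\bigr)$. As $\delta$
generates the different of~$K$, the pairing $(b,c)\mapsto\ee(bc)$
on~$\calO/\frm$ is perfect. Let $\tau(\chi)=\sum_c\chi(c)\ee(c)$ denote
the Gauss sum.

\begin{proposition}\label{P:functional}
If $\chi$ is a primitive character modulo~$\frm$, then
\[
  \tau(\overline\chi)\,S(\chi)=u_0\,m\,\overline{S(\chi)}.
\]
\end{proposition}

\begin{proof}
We first show that, for $b\in\calO$ with $b\notin\frm$,
\begin{equation}\label{E:fourier}
  \sum_{c\in\calO/\frm}\ee(bc)f(c)=u_0\,m\,\overline{f(b)}.
\end{equation}
Consider
\[
  H(z)=\frac1m\sum_{c\in\calO/\frm}\ee(bc)\,
  E_1\!\left(\frac{z+c\Omega}{m}\right).
\]
This is meromorphic, because $\sum_c\ee(bc)=0$. Its poles are simple
and lie on~$L$, and $H(z+\alpha\Omega)=\ee(-b\alpha)H(z)$ for
$\alpha\in\calO$. Its Laurent series at~$0$ begins
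$z^{-1}+m^{-1}\sum_c\ee(bc)f(c)$.

Now let $\xi=\overline b\,\Omega/\overline m$, which is not in~$L$, and
consider
\[
  H^*(z)=\frac{\sigma(z+\xi)}{\sigma(z)\sigma(\xi)}\,e^{-\eta(\xi)z}
  =\frac1z+E_1(\xi)+O(z).
\]
Translation by $\lambda=\alpha\Omega$ multiplies $H^*$ by
$\exp(\eta(\lambda)\xi-\eta(\xi)\lambda)$. By~\eqref{E:legendre}, the
exponent equals
\[
  \frac{2\pi}{\sqrt{|D|}}\left(\overline{b\alpha/m}-b\alpha/m\right)
  =-2\pi i\Tr_{K/\Q}\!\left(\frac{b\alpha}{m\delta}\right).
\]
So $H$ and $H^*$ have the same multipliers, poles and residues. Their
difference is entire and bounded, hence constant, and the constant is
zero because some multiplier differs from~$1$. Comparing constant terms
gives~\eqref{E:fourier}, since
\[
  E_1(\xi)=E_1\bigl(u_0^{-1}\,\overline{b\Omega/m}\bigr)=u_0\overline{f(b)}.
\]

Finally, multiply \eqref{E:fourier} by $\overline\chi(b)$ and sum over
$b\in(\calO/\frm)^*$. Since $\chi$ is primitive, we have
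$\sum_b\overline\chi(b)\ee(bc)=\chi(c)\tau(\overline\chi)$ for
all~$c$, where $\chi$ is extended by zero. This gives the proposition.
\end{proof}

\section{Congruences between Hurwitz numbers and twisted sums}\label{S:cong}

We now show that the divisibility of~$G_k(\eps)$ by~$\frp$ can be read
off from the valuation of~$S(\chi_k)$. When $p$ splits, it can be read
off from the complex conjugate of~$S(\chi_k)$ as well.

\subsection{Expansions on the formal group}\label{SS:formal}
By the Chinese remainder theorem, the point $\Omega/m$ of~$\C/L$ is a
sum $Q+T$, where $Q$ and $T$ generate the $\calO$-modules $E[\frp]$
and~$E[\frf]$ respectively. Thus
\begin{equation}\label{E:SZ}
  S(\chi_k)=\sum_{c\in(\calO/\frp)^*}\omega(c)^{1-k}Z(cQ),
  \qquad\text{where}\quad
  Z(z)=\sum_{b\in(\calO/\frf)^*}\eps(b)E_1(z+bT).
\end{equation}
When $\frf=(1)$ we have $Z=E_1$. For $k\ge3$, the coefficient
of~$z^{k-1}$ in the expansion of~$Z$ at~$0$ is $(-1)^{k-1}\gamma_k$,
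where
\begin{equation}\label{E:gamma}
  \gamma_k=\sum_b\eps(b)\sum_{0\ne\lambda\in bT+L}\lambda^{-k}
  \ \in\ \calO^*\cdot\varphi^kG_k(\eps).
\end{equation}
If $\frf\ne(1)$, the inner sum is $(-1)^k\wp^{(k-2)}(bT)/(k-1)!$; if
$\frf=(1)$, it is rational. Hence $\gamma_k\in K(E[\frf])$, and each
element of~$G_K$ multiplies $\gamma_k$ by a value of~$\eps$. In
particular $G_k(\eps)^w\in K$, as stated in the Introduction. Note also
that $v(\gamma_k)=v(G_k(\eps))$.

Let $W$ be the ring of integers of the completion of $K(E[\frf])$
at~$v$. It is unramified over~$\Z_p$, because $p\nmid D\Nm\frf$ and $E$
has good reduction at~$p$.

We use the following standard fact (see \cite{CWBSD}
or~\cite[II.1]{deShalit}): over~$\calO_\frp$, the formal group of~$E$
is a Lubin--Tate group attached to a generator $\varpi$ of~$\frp$, and
its $\varpi$-torsion is~$E[\frp]$. By Lubin--Tate theory, the formal
group has a parameter $t=z+O(z^2)$ over~$\calO_\frp$ in which
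$[\varpi](t)=\varpi t+t^q$ and $[\nu](t)=\nu t$ for $\nu\in\mu_{q-1}$.
The formal logarithm $z=z(t)$ commutes with~$\mu_{q-1}$, so
\begin{equation}\label{E:log}
  z=t\,(1+O(t^{q-1})).
\end{equation}
If $t_0=t(Q)$, then
\begin{equation}\label{E:t0}
  t_0^{\,q-1}=-\varpi,\qquad v(t_0)=\frac1{q-1},\qquad
  t(cQ)=\omega(c)\,t_0\quad\text{for }c\in(\calO/\frp)^*.
\end{equation}

Fix $a\in\calO$ prime to~$6p$, such that $a\equiv1\pmod\frf$ and $a$
generates $(\calO/\frp)^*$. Let $I$ be the set of admissible~$k$ with
\[
  3\le k\le q-2\qquad\text{and}\qquad
  a^{k-1}\not\equiv\overline a\pmod\frp.
\]
The second condition excludes at most one~$k$, so $\#I=n-O(1)$.

\begin{proposition}\label{P:congruence}
Let $k\in I$. Then $v(G_k(\eps))\ge0$, and
\[
  v(S(\chi_k))=\frac{k-1}{q-1}+e_k,
\]
where $e_k=0$ if $\frp$ does not divide $G_k(\eps)$, and
$1\le e_k\le\infty$ if it does.
\end{proposition}

\begin{proof}
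Since $aT=T$, we have
\[
  Z_a(z):=Z(az)-\overline aZ(z)=\sum_b\eps(b)R_a(z+bT).
\]
By Lemma~\ref{L:Ra}, this is a rational function on~$E$ defined
over~$K(E[\frf])$. We claim that its expansion at the origin has the
form
\begin{equation}\label{E:expansion}
  Z_a=\sum_{j\ge-1}b_jt^j,\qquad b_j\in W.
\end{equation}
Reduction at~$v$ is injective on $E[a\frf]$, so $x(P)$ is integral
at~$v$ for $0\ne P\in E[a]$. If $\frf=(1)$, the claim follows from
Lemma~\ref{L:Ra}, because $t^2x$ and $t^3y$ are units of~$W[[t]]$. If
$\frf\ne(1)$, the reduction of~$bT$ is not killed by~$a$. Therefore
$x(z+bT)$ and $y(z+bT)$ lie in~$W[[t]]$, and each $x(bT)-x(P)$ is a
unit at~$v$. The claim follows again from Lemma~\ref{L:Ra}. In both
cases the series computes the value of~$Z_a$ at every non-zero point of
the formal group.

By~\eqref{E:log}, the coefficients of $t^j$ and of~$z^j$ in~$Z_a$ agree
for $j\le q-3$. Hence
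\begin{equation}\label{E:bk}
  b_{k-1}=(-1)^{k-1}(a^{k-1}-\overline a)\,\gamma_k.
\end{equation}
As $k\in I$, the factor $a^{k-1}-\overline a$ is a unit, and so
$\gamma_k\in W$.

Now evaluate $\sum_c\omega(c)^{1-k}Z_a(cQ)$ in two ways, first
by~\eqref{E:SZ} and then by \eqref{E:expansion} and~\eqref{E:t0}. We
obtain
\[
  \bigl(\omega(a)^{k-1}-\overline a\bigr)S(\chi_k)
  =(q-1)\,t_0^{\,k-1}\sum_{r\ge0}b_{k-1+r(q-1)}(-\varpi)^r.
\]
The polar term does not contribute, since $k\not\equiv0\pmod{q-1}$.
Together with~\eqref{E:bk}, this shows that
\[
  S(\chi_k)/t_0^{\,k-1}\in W
  \qquad\text{and}\qquad
  S(\chi_k)/t_0^{\,k-1}\equiv(-1)^k\gamma_k\pmod{pW}.
\]
The result follows, because $pW$ is the maximal ideal of~$W$.
\end{proof}

\subsection{The conjugate prime}
When $p$ splits, $\alpha\mapsto v(\overline\alpha)$ is a valuation
above~$\overline\frp$. The same excess~$e_k$ appears there.

\begin{proposition}\label{P:conjugate}
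Suppose that $p$ splits in~$K$, and let $k\in I$. Then
$v\bigl(\overline{S(\chi_k)}\bigr)=e_k$.
\end{proposition}

\begin{proof}
The character $\chi_k$ is primitive modulo~$\frm$, as $\eps$ is
primitive and $\omega^{1-k}\ne1$. Up to a root of unity,
$\tau(\overline\chi_k)$ is the product of a Gauss sum
for~$\overline\eps$ and a Gauss sum for the character
$\omega^{k-1}=\omega^{-(p-k)}$ of~$\F_p^*$. The first divides~$\Nm\frf$,
so it is a unit at~$v$. By Stickelberger's theorem
\cite[Proposition~6.13]{Washington}, a Gauss sum for $\omega^{-j}$ has
valuation $j/(p-1)$ when $0<j<p-1$. Hence
$v(\tau(\overline\chi_k))=(p-k)/(p-1)$. Since $v(m)=1$, Propositions
\ref{P:functional} and~\ref{P:congruence} give
\[
  v\bigl(\overline{S(\chi_k)}\bigr)
  =\frac{p-k}{p-1}+\frac{k-1}{p-1}+e_k-1=e_k.\qedhere
\]
\end{proof}

\section{Non-vanishing of the twisted sums}\label{S:nonvanishing}

The product formula says nothing about a sum that vanishes, so we must
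show that few of them do. Let
\[
  \calZ=\{\chi\in\calX:\ S(\chi)=0\}.
\]
This set is $G_K$-stable by Lemma~\ref{L:basic}(2).

\begin{theorem}\label{T:nonvanishing}
For every $\kappa>0$ we have $\#\calZ\ll q^{5/6+\kappa}$.
\end{theorem}

We prepare the proof with two lemmas. The first uses only the Galois
stability of~$\calZ$.

\begin{lemma}\label{L:L1}
For every $\kappa>0$,
\[
  \sum_{c\in(\calO/\frm)^*}\Bigl|\sum_{\chi\in\calZ}\chi(c)\Bigr|\ll q^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\calZ=\eps\calZ'$, where $\calZ'$ is a subset of the character
group of $(\calO/\frp)^*$. This group is cyclic of order~$q-1$. For
$d\mid q-1$, identify its subgroup of order~$d$ with~$\Z/d\Z$, and put
$d_0=\gcd(d,|D|)$.

We have $K\cap\Q(\mu_d)\subset\Q(\mu_{|D|})\cap\Q(\mu_d)=\Q(\mu_{d_0})$.
So the image of~$G_K$ in $(\Z/d\Z)^*$ contains every unit congruent
to~$1$ modulo~$d_0$. Consequently, the elements of order~$d$
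in~$\calZ'$ form a disjoint union of at most~$|D|$ sets of the form
\[
  \{j\in\Z/d\Z:\ \gcd(j,d)=1,\ j\equiv j_0\!\!\pmod{d_0}\}.
\]
Detect the condition $\gcd(j,d)=1$ by M\"obius inversion and use the
divisor bound. The indicator function of~$\calZ'$ becomes a sum, with
signs, of $O(q^\kappa)$ indicator functions of cosets of subgroups. For
such a coset~$C$, orthogonality gives
\[
  \sum_{c\in(\calO/\frp)^*}\Bigl|\sum_{\theta\in C}\theta(c)\Bigr|=q-1.
\]
Passing from $(\calO/\frp)^*$ to $(\calO/\frm)^*$ multiplies the total
by at most~$\Nm\frf$.
\end{proof}

The second lemma mollifies $f$ so that it is concentrated on~$\calO^*$.
Let $Y=|m|^{1/3}/2$, so that $Y\asymp q^{1/6}$. For
$c\in(\calO/\frm)^*$, put
\[
  f^*(c)=\sum_{\substack{\fra=(\alpha),\ |\alpha|\le Y\\ \fra+\frm=\calO}}
  \frac{\mu(\fra)}{\alpha}\,f(\alpha^{-1}c),
\]
where $\mu$ is the M\"obius function on the ideals of~$\calO$. Each
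term is independent of the generator~$\alpha$, because
$f(uc)=u^{-1}f(c)$ for $u\in\calO^*$.

\begin{lemma}\label{L:mollifier}
For every $\kappa>0$ and $c\in(\calO/\frm)^*$,
\[
  \frac{\Omega}{m}f^*(c)=O(q^{-1/6+\kappa})+
  \begin{cases}
    u^{-1}&\text{if $c$ is the class of a unit $u\in\calO^*$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Since $2Y^3<|m|$, a class modulo~$\frm$ has at most one representative
of absolute value at most~$Y^3$. By~\eqref{E:approx},
\[
  \frac{\Omega}{m}f(c)=\sum_{\beta\equiv c,\ |\beta|\le Y^2}\frac1\beta+O(Y^{-2}).
\]
Insert this in the definition of~$f^*$, put $\gamma=\alpha\beta$, and
use $\sum_{0<|\alpha|\le Y}|\alpha|^{-1}\ll Y$. We get
\[
  \frac{\Omega}{m}f^*(c)=\sum_{\gamma\equiv c,\ |\gamma|\le Y^3}\frac1\gamma
  \sum_{\substack{\fra=(\alpha)\mid\gamma\\ |\alpha|\le Y,\ |\gamma/\alpha|\le Y^2}}\mu(\fra)
  \ +\ O(Y^{-1}).
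\]
The divisors of~$\gamma$ are automatically prime to~$\frm$, and the
outer sum has at most one term. If $|\gamma|\le Y$, the inner sum runs
over all the divisors of~$\gamma$, so it equals~$1$ when $\gamma$ is a
unit and $0$ otherwise. If $|\gamma|>Y$, the term is $O(q^\kappa/Y)$ by
the divisor bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonvanishing}]
For $\chi\in\calX$ we have
\[
  \sum_c\chi(c)f^*(c)=S(\chi)\sum_{\fra=(\alpha)}\frac{\mu(\fra)\chi(\alpha)}{\alpha},
\]
with $\fra$ in the same range as in the definition of~$f^*$. This
vanishes for $\chi\in\calZ$. Sum over~$\calZ$ and apply
Lemma~\ref{L:mollifier}, recalling that $\chi(u)=u$ for $u\in\calO^*$.
We obtain
\[
  0=w\,\#\calZ+O\Bigl(q^{-1/6+\kappa}\sum_c\Bigl|\sum_{\chi\in\calZ}\chi(c)\Bigr|\Bigr).
\]
Lemma~\ref{L:L1} now gives $\#\calZ\ll q^{5/6+2\kappa}$, and $\kappa>0$
is arbitrary.
\end{proof}

\section{Bounding the index of irregularity}\label{S:index}

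\subsection{The product formula}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider the non-zero algebraic number
\[
  \Pi=\prod_{\chi\in\calX\setminus\calZ}S(\chi).
\]
We will bound $v(\Pi\overline\Pi)$ from above and from below.

The set $\calX\setminus\calZ$ is $G_K$-stable, so $\Pi^{q-1}\in K^*$ by
Lemma~\ref{L:basic}(2). Hence $(\Pi\overline\Pi)^{q-1}$ is a positive
rational number. By Lemma~\ref{L:basic}(1), the part of its denominator
prime to~$p$ divides $(\Nm\frf)^{4n(q-1)}$. Therefore
\[
  |\Pi|^2\ge(\Nm\frf)^{-4n}\,p^{\,v(\Pi\overline\Pi)}.
\]
By Theorem~\ref{T:nonvanishing}, the number of factors of~$\Pi$ lies
between $n/2$ and~$n$. Lemma~\ref{L:basic}(3) and the inequality
between arithmetic and geometric means then give
$|\Pi|^2\le(Cq\log q)^n$ for a constant $C\ge1$. Taking logarithms,
\begin{equation}\label{E:upper}
  v(\Pi\overline\Pi)\le n\left(\frac{\log q}{\log p}
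  +O\!\left(\frac{\log\log q}{\log q}\right)\right).
\end{equation}

For the lower bound, let $J=\{k\in I:\ S(\chi_k)\ne0\}$. By
Theorem~\ref{T:nonvanishing}, the set~$J$ contains all but $O(q^{6/7})$
of the $n$ admissible integers in $[1,q-1]$. These form an arithmetic
progression of difference~$w$. Using Proposition~\ref{P:congruence} for
the second estimate, we get
\begin{equation}\label{E:sums}
  \sum_{k\in J}\frac{k-1}{q-1}=\frac n2+O(q^{6/7}),
  \qquad
  \sum_{k\in J}e_k\ge i_\eps(\frp)-O(q^{6/7}).
\end{equation}
Only $O(1)$ factors of~$\Pi$ are not indexed by~$J$. By
Lemma~\ref{L:basic}(1), these factors and their complex conjugates have
valuation at least~$-2$. We treat the two cases separately.

(1) Suppose that $p$ splits. By Propositions \ref{P:congruence}
and~\ref{P:conjugate}, together with~\eqref{E:sums},
\[
  v(\Pi\overline\Pi)\ge\sum_{k\in J}\left(\frac{k-1}{p-1}+2e_k\right)-O(1)
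  \ge\frac n2+2\,i_\eps(\frp)-O(q^{6/7}).
\]
Since $q=p$, comparison with~\eqref{E:upper} gives
$2\,i_\eps(\frp)\le n\bigl(\tfrac12+O(\log\log q/\log q)\bigr)$.

(2) Suppose that $p$ is inert. The restriction of~$v$ to~$K$ is then
invariant under complex conjugation. As $\Pi^{q-1}\in K$, we have
$v(\overline\Pi)=v(\Pi)$. By Proposition~\ref{P:congruence}
and~\eqref{E:sums},
\[
  v(\Pi\overline\Pi)=2v(\Pi)\ge n+2\,i_\eps(\frp)-O(q^{6/7}).
\]
Since $q=p^2$, comparison with~\eqref{E:upper} gives
$2\,i_\eps(\frp)\le n\bigl(1+O(\log\log q/\log q)\bigr)$.
\end{proof}

\subsection{Hecke $L$-values}
To pass to an arbitrary CM curve over~$K$, we apply
Theorem~\ref{T:main} once for each residue class of weights modulo~$w$.

\begin{proof}[Proof of Corollary~\ref{C:Lvalues}]
On ideals prime to its conductor, $\psi((\alpha))=\eps_0(\alpha)\alpha$,
where $\eps_0$ is a character with values in~$\calO^*$ and
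$\eps_0(u)=u^{-1}$ for $u\in\calO^*$. Let $\eps^{(k)}$ be the primitive
character attached to~$\eps_0^{-k}$. It depends only on $k$ modulo~$w$,
and its admissible weights are the integers congruent to~$k$. For
$k\ge3$,
\[
  w\,\Omega^{-k}L(\overline\psi^k,k)=G_k(\eps^{(k)}).
\]
The curves $E$ and~$E'$ are isomorphic over~$\Qbar$. So $\Omega'/\Omega$
is a fixed non-zero algebraic number, and it is a unit at~$v$ for
large~$p$. By Proposition~\ref{P:congruence} and
Theorem~\ref{T:main}(1), each of the $w$ residue classes contains at
least $(3/4-o(1))(p-1)/w$ weights $k\le p-2$ with
$v(G_k(\eps^{(k)}))=0$. Adding over the classes gives the result.
\end{proof}

\subsection{Class groups}
Let $p$ be split, take $\frf=(1)$ and $\eps=1$, and let $F$ be the ray
class field of~$K$ modulo~$\frp$. The action on~$E[\frp]$ identifies
$\Gal(F/K)$ with $(\calO/\frp)^*/\calO^*$. The characters of this group
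are the $\omega^k$ with $w\mid k$, which we regard as having values
in~$\Z_p^*$.

With $a$ as in Section~\ref{SS:formal}, put
\[
  \Theta=\prod_{0\ne P\in E[a]}(x-x(P))^{-6}.
\]
We need two facts about the group $\mathcal{C}$ of elliptic units
of~$F$ (see \cite[\S\S1,~3]{Rubin}).
\begin{itemize}
\item[(a)] For integers $r_c$ with $\sum_cr_c=0$, the product
$\prod_{c\in(\calO/\frp)^*}\Theta(cQ)^{r_c}$ lies in~$\mathcal{C}$.
\item[(b)] (Rubin.) Since $p\nmid6[F:K]$, for each character of
$\Gal(F/K)$ the corresponding eigenspaces of $\Cl(F)\otimes\Z_p$ and of
$(\calO_F^*/\mathcal{C})\otimes\Z_p$ have the same order.
\end{itemize}
The argument below is Kummer's method of logarithmic derivatives, as
in \cite{CWKummer} and~\cite{Robert}.

\begin{proof}[Proof of Corollary~\ref{C:class}]
By Theorem~\ref{T:main}(1), it suffices to prove that the
$\omega^k$-eigenspace of $\Cl(F)\otimes\Z_p$ is zero whenever $k\in I$
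and $\frp$ does not divide~$G_k(1)$.

Since $\sum_cc^{-k}=0$ in $\calO/\frp=\F_p$, we can choose integers
$r_c\equiv c^{-k}\pmod\frp$ with $\sum_cr_c=0$. Let
$U=\prod_c\Theta(cQ)^{r_c}\in\mathcal{C}$. Its class in
$\calO_F^*/(\calO_F^*)^p$ lies in the $\omega^k$-eigenspace. We show
that this class is non-trivial.

The expansion $\Theta(t)$ is a power of~$t$ times a unit
of~$\Z_p[[t]]$. By~\eqref{E:t0}, $U=g(t_0)$, where
\[
  g(t)=\prod_c\Theta(\omega(c)t)^{r_c}\in\Z_p[[t]]^*.
\]
Lemma~\ref{L:Ra} gives $d\log\Theta/dz=-12aR_a$. By \eqref{E:log}
and~\eqref{E:expansion}, the coefficient of~$t^k$ in $tg'(t)/g(t)$ is
therefore
\[
  -12a\,b_{k-1}\sum_cr_c\,\omega(c)^k\equiv12a\,b_{k-1}\pmod p,
\]
which is a unit by~\eqref{E:bk}. As $k\le p-2$, it follows that $g$ is
not constant modulo $(p,t^{p-1})$. But
$\Z_p[t_0]/(p)\cong\F_p[t]/(t^{p-1})$, and every $p$th power in this
ring is constant. So $U$ is not a $p$th power in~$\Q_p(t_0)$, and hence
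not in its subfield~$F$.

The field $F$ does not contain~$\mu_p$, being unramified
at~$\overline\frp$. Since $\omega^k\ne1$, Dirichlet's unit theorem
shows that the $\omega^k$-eigenspace of $\calO_F^*\otimes\Z_p$ is free
of rank one over~$\Z_p$. It is thus generated by the projection of~$U$.
Hence the $\omega^k$-eigenspace of $(\calO_F^*/\mathcal{C})\otimes\Z_p$
is zero, and we conclude by~(b).
\end{proof}

\end{document}
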